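\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Rf}{\mathcal R_{f_0}}
\newcommand{\Sf}{\mathcal S_{f_0}}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\ekin}{E_{\mathrm{kin}}}
\newcommand{\epot}{E_{\mathrm{pot}}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\sloppy

\title{An elementary approach to the nonlinear stability\\ of the King model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.~Guo and G.~Rein proved that the King model, a steady state of the
gravitational Vlasov-Poisson system, is nonlinearly stable against
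spherically symmetric, dynamically accessible perturbations. We derive their
theorem from a lower bound for the kinetic energy in terms of the mass
function. The proof uses neither a second variation nor compactness. It
applies to perturbations of any size and gives the stability constant $15$
for every King model.
\end{abstract}

\section{Introduction}

The stars of a galaxy, viewed as a collisionless gas which moves in its own
gravitational field, are described by a density $f=f(t,x,v)\geq 0$ on phase
space which obeys the Vlasov-Poisson system
\begin{gather}
\partial_t f+v\cdot\nabla_x f-\nabla_x U_f\cdot\nabla_v f=0,\\
\Delta U_f=4\pi\rho_f,\quad \lim_{|x|\to\infty}U_f(t,x)=0,\quad
\rho_f(t,x)=\int f(t,x,v)\,dv,
\end{gather}
where $x,v\in\R^3$. The evolution leaves unchanged the volumes of the level
sets $\{f>\tau\}$ and the energy
\[
\Ham(f):=\ekin(f)+\epot(f)
=\frac12\iint|v|^2f\,dv\,dx-\frac1{8\pi}\|\nabla U_f\|_2^2 .
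\]
We are interested in steady states $f_0=\phi(E)$, where
$E:=\frac12|v|^2+U_0(x)$ and $U_0:=U_{f_0}$, and above all in the King model
$\phi(E)=(e^{E_0-E}-1)_+$. The obstacle to proving their stability is the
negative term in the expansion
\begin{equation}\label{expansion}
\Ham(f)-\Ham(f_0)=\iint E\,(f-f_0)\,dv\,dx
-\frac1{8\pi}\|\nabla U_f-\nabla U_0\|_2^2 .
\end{equation}

On the linearized level this term is controlled by a coercivity estimate
which grew out of the work of {\sc Antonov} \cite{An}, cf.\ \cite{DFB,KS}.
{\sc Guo} and {\sc Rein} \cite{GR} used that estimate to prove nonlinear
stability of the King model in spherical symmetry. They argue by
contradiction, extract a weak limit of normalized perturbations, write it as
a Poisson bracket by integrating along the stellar orbits, and regularize the
result. {\sc Guo} and {\sc Lin} \cite{GL} treated all spherically symmetric
perturbations by a duality argument. {\sc Lemou}, {\sc M\'ehats}, and
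{\sc Rapha\"el} \cite{LMR1,LMR2}, building on \cite{WZS,Al}, rearrange $f$
with respect to the particle energy and so pass to a functional of the
potential. They cover general decreasing $\phi$ and, in \cite{LMR2},
perturbations without symmetry, which we do not consider here.
{\sc Lemou} \cite{Le} gave a quantitative form of the latter result.
All these proofs are local. They establish the coercivity of a quadratic form
and then control the remainder in an expansion about $f_0$.

The purpose of this note is to show that neither step is needed for the
theorem of \cite{GR}. Let $f$ be spherically symmetric with mass $M$, and let
$r_f(\mu)$ be the radius which encloses the mass $\mu$. If $f$ is
equi-measurable with $f_0$ and $r_0:=r_{f_0}$, then
\begin{equation}\label{idea}
\epot(f)=-\int_0^M\frac{\mu}{r_f(\mu)}\,d\mu,\qquad
\ekin(f)\geq\int_0^M\frac{\mu\,r_0(\mu)}{2\,r_f(\mu)^2}\,d\mu ,
\end{equation}
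with equality for $f=f_0$. The first relation is classical, and the second
is our main observation. For each mass shell we are left with the effective
Kepler potential $r\mapsto\mu r_0(\mu)/(2r^2)-\mu/r$, whose global minimum
lies at $r=r_0(\mu)$.

We are not aware of an earlier occurrence of the inequality in (\ref{idea}),
but the devices by which we prove it are known. Slicing $f$ into level sets
is the ``water bag'' picture, which was used for the linear problem in
\cite{DFB}. Matching radii of equal enclosed mass is radial mass transport,
cf.\ {\sc McCann} \cite{Mc}. Combining transport with a pointwise inequality
and an integration by parts is familiar from the proof of sharp Sobolev
inequalities in \cite{CNV}, and in a related spirit {\sc Calvez},
{\sc Carrillo}, and {\sc Hoffmann} \cite{CCH} showed that radial steady
states of Keller-Segel models are global minimizers of the free energy. The
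weight $\mu\,r_0(\mu)$ is the squared angular momentum of a circular orbit,
which astrophysicists use as an adiabatic invariant of mass shells
\cite{BFFP}. Two of our steps are instances of the bathtub principle
\cite[Thm.~1.14]{LL}.

In Section~2 we state the stability theorem and deduce it from an energy
estimate. That estimate is proven from scratch in Section~3. An appendix,
which the proof does not use, deals with smooth initial data.

\section{Main results}

We fix a King model, i.e., a non-trivial, spherically symmetric steady state
with compact support such that
\[
f_0(x,v)=\left(e^{E_0-E}-1\right)_+,\qquad E=\frac12|v|^2+U_0(x),
\]
for some $E_0<0$; see \cite{RR} for its existence. Spherical symmetry of a
state $f$ means that it is invariant under simultaneous rotations of $x$ and
$v$. Our perturbations are the spherically symmetric rearrangements of $f_0$,
\begin{align*}
\Rf:=\bigl\{f\in L^1(\R^6)\mid\ & f\geq0\ \text{spherically symmetric},\\
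&\vol\{f>\tau\}=\vol\{f_0>\tau\}\ \text{for all}\ \tau>0\bigr\}.
\end{align*}
The class $\Sf$ of \cite{GR} consists of the non-negative, spherically
symmetric $f\in L^1(\R^6)$ with $\iint\Phi(f,L)=\iint\Phi(f_0,L)$, where
$L:=|x\times v|^2$, for all $\Phi\in C^2([0,\infty[^2)$ such that
$\Phi(0,L)=\partial_f\Phi(0,L)=0$ and $\partial_f^2\Phi$ is bounded. We have
\[
\Sf\subset\Rf .
\]
To see this, take $\Phi=\chi(n(f-\tau))$, where $\chi$ is smooth and
non-decreasing with $\chi=0$ on $]-\infty,0]$ and $\chi=1$ on $[1,\infty[$,
and let $n\to\infty$.

With $\Phi_0(f):=(1+f)\ln(1+f)-f$, the distance used in \cite{GR} is
\begin{align*}
d(f,f_0):={}&\iint\bigl[\Phi_0(f)-\Phi_0(f_0)+(E-E_0)(f-f_0)\bigr]\,dv\,dx\\
&+\frac1{8\pi}\|\nabla U_f-\nabla U_0\|_2^2 ;
\end{align*}
the bracket is non-negative since $\Phi_0$ is convex. The integrals
$\iint f$ and $\iint\Phi_0(f)$ are constant on $\Rf$, so by (\ref{expansion}),
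\begin{equation}\label{drel}
d(f,f_0)=\Ham(f)-\Ham(f_0)+\frac1{4\pi}\|\nabla U_f-\nabla U_0\|_2^2,
\qquad f\in\Rf .
\end{equation}

Concerning the initial value problem we recall the following from
\cite[Thm.~2.2, Lemmas~3.1, 3.2]{KR}. For every measurable, bounded,
compactly supported, and spherically symmetric datum $f(0)\geq0$ there is a
unique global solution with these properties which has a Lipschitz field and
is constant along characteristics. Its characteristic flow preserves volume,
and its energy is conserved. For $f(0)\in C^1_c(\R^6)$ it is the classical
solution, cf.\ \cite{Re}. Solutions are understood in this sense below.

\begin{theorem}\label{main}
Every solution of the Vlasov-Poisson system with a bounded, compactly
supported initial datum $f(0)\in\Rf$ satisfies
\[
d(f(t),f_0)\leq15\,d(f(0),f_0),\qquad t\geq0 .
\]
\end{theorem}

\noindent{\bf Remark:}
Theorem~2.1 of \cite{GR} asserts that there are $C,\delta>0$ such that
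$d(f(t),f_0)\leq C\,d(f(0),f_0)$ whenever $f(0)\in\Sf\cap C^1_c(\R^6)$ and
$d(f(0),f_0)\leq\delta$. We obtain it with $C=15$ and arbitrary $\delta$.
We drop the $C^1$ assumption on purpose, because rearrangements of $f_0$
inherit its lack of smoothness at the boundary of the support, cf.\ the
appendix. Theorem~\ref{main} applies for example to $f(0)=f_0\circ T$ for any
volume preserving diffeomorphism $T$ of $\R^6$ which commutes with rotations.

\medskip

Behind Theorem~\ref{main} stands the following time-independent estimate,
which is a global and explicit version of \cite[Thm.~2.2]{GR}.

\begin{theorem}\label{lower}
For every $f\in\Rf$ with finite kinetic energy,
\[
\Ham(f)-\Ham(f_0)\geq\frac1{56\pi}\,\|\nabla U_f-\nabla U_0\|_2^2 .
\]
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{main}.}
The solution stays in $\Rf$ and conserves energy. Hence (\ref{drel}) and
Theorem~\ref{lower} give
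\begin{align*}
d(f(t),f_0)&\leq(1+14)\bigl(\Ham(f(t))-\Ham(f_0)\bigr)\\
&=15\bigl(\Ham(f(0))-\Ham(f_0)\bigr)\leq15\,d(f(0),f_0),
\end{align*}
as claimed.
\prfe

\section{Proof of Theorem~\ref{lower}}

We bound the kinetic energy of a single level set (Subsection~\ref{onesec}),
integrate over the levels (Subsection~\ref{sumsec}), and add the potential
energy (Subsection~\ref{potsec}).

The mass function of a state $f$ is
\[
m_f(r):=\int_{|x|<r}\int f(x,v)\,dv\,dx .
\]
We write $m_A$ if $f=\one_A$ is the indicator function of a set
$A\subset\R^6$, and $m_0$ if $f=f_0$. Since $U_0'(r)=m_0(r)/r^2\geq0$, the
density $\rho_0:=\rho_{f_0}$ is a non-increasing function of $r=|x|$. It is
positive on some interval $[0,R[$ and vanishes elsewhere. Thus $U_0$ is
strictly increasing, $m_0:[0,R]\to[0,M]$ has a continuous inverse $r_0$,
where $M:=\iint f_0$, and
\begin{equation}\label{mean}
m_0(r)/r^3\ \text{is non-increasing on}\ ]0,\infty[ .
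\end{equation}
We shall also need the increasing function
\[
\ell(r):=r\,m_0(r)=r^3U_0'(r).
\]

\subsection{The kinetic energy of a level set}\label{onesec}

\begin{lemma}\label{level}
Let $U_0(0)<\eta<E_0$ and $B:=\{E<\eta\}$, and let $A\subset\R^6$ be
measurable with $\vol A\leq\vol B$. For $r>0$ let
\[
B(r):=\{(x,v)\in B\mid m_B(|x|)<m_A(r)\},
\]
which is the central part of $B$ with volume $m_A(r)$. Then
\[
\frac12\iint_A|v|^2\,dv\,dx\geq
\int_0^\infty\left(\iint_{B(r)}\ell(|x|)\,dv\,dx\right)\frac{dr}{r^3},
\]
with equality if $A=B$.
\end{lemma}

\prf
By monotone convergence on both sides we may assume that $A$ is bounded. Then
$m_A$ is Lipschitz continuous, and $m_A(r)\leq Cr^3$. Define $b>0$ by
$U_0(b)=\eta$, and let
\[
j(s):=s\sqrt{2(\eta-U_0(s))},\qquad 0\leq s\leq b .
\]
For $0<|x|=s<b$ the $v$-section of $B$ is the ball of radius $j(s)/s$ about
the origin, and for $|x|\geq b$ it is empty. Hence
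$m_B'=\frac{16\pi^2}{3}j^3/s$ on $]0,b[$. Differentiating $j^2$ we find that
$s\,j\,j'=j^2-\ell$, and therefore
\begin{equation}\label{jid}
\ell\,m_B'=j^2m_B'-\frac{16\pi^2}{15}\,(j^5)' .
\end{equation}
The map $m_B:[0,b]\to[0,\vol B]$ has a continuous inverse, and with
$s(r):=m_B^{-1}(m_A(r))$ we have $B(r)=B\cap\{|x|<s(r)\}$. We integrate
(\ref{jid}) over $[0,s(r)]$ and substitute $\mu=m_B(s)$ in the first term on
the right. This gives
\begin{equation}\label{Br}
\iint_{B(r)}\ell(|x|)\,dv\,dx=P(r)-\frac{16\pi^2}{15}\,j(s(r))^5,
\end{equation}
where
\[
P(r):=\int_0^{m_A(r)}j\bigl(m_B^{-1}(\mu)\bigr)^2\,d\mu .
\]
The function $P$ is bounded and Lipschitz continuous, $0\leq P(r)\leq Cr^3$,
and $P'(r)=j(s(r))^2\,m_A'(r)$ almost everywhere.

For any $k\geq0$ the function $|v|^2-k^2$ is negative precisely on
$\{|v|<k\}$, so
\begin{equation}\label{ball}
\frac12\int\one_A(x,v)\,(|v|^2-k^2)\,dv
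\geq\frac12\int_{|v|<k}(|v|^2-k^2)\,dv=-\frac{4\pi}{15}\,k^5 .
\end{equation}
We choose $k:=j(s(r))/r$ with $r=|x|$, integrate over $|x|>\epsilon$, and
then integrate by parts:
\begin{align*}
\frac12\iint_{A\cap\{|x|>\epsilon\}}|v|^2\,dv\,dx
&\geq\int_\epsilon^\infty\left(\frac{P'(r)}{2r^2}
-\frac{16\pi^2}{15}\,\frac{j(s(r))^5}{r^3}\right)dr\\
&=\int_\epsilon^\infty\left(P(r)-\frac{16\pi^2}{15}\,j(s(r))^5\right)
\frac{dr}{r^3}-\frac{P(\epsilon)}{2\epsilon^2}.
\end{align*}
In view of (\ref{Br}) the assertion follows as $\epsilon\to0$. If $A=B$, then
$s(r)=\min\{r,b\}$, the $v$-section of $A$ is $\{|v|<k\}$, and (\ref{ball})
is an equality.
\prfe

\subsection{Integration over the levels}\label{sumsec}

Let
\[
G(m):=\int_0^m\mu\,r_0(\mu)\,d\mu,\qquad 0\leq m\leq M .
\]
The next lemma is the inequality in (\ref{idea}), written in terms of $m_f$.

\begin{lemma}\label{kinetic}
For every $f\in\Rf$,
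\[
\ekin(f)\geq\int_0^\infty G(m_f(r))\,\frac{dr}{r^3},
\]
with equality if $f=f_0$.
\end{lemma}

\prf
For $0<\tau<\|f_0\|_\infty$ we apply Lemma~\ref{level} to the sets
\[
A_\tau:=\{f>\tau\},\qquad
B_\tau:=\{f_0>\tau\}=\{E<E_0-\ln(1+\tau)\}
\]
and integrate with respect to $\tau$ over this interval. Their mass functions
are monotone in $\tau$ and continuous in $r$, so all integrands are jointly
measurable, and they are non-negative. Since $f=\int\one_{A_\tau}d\tau$
almost everywhere, we obtain
\begin{equation}\label{sum}
\ekin(f)\geq\int_0^\infty\left(\iint\ell(|x|)\,g_r\,dv\,dx\right)
\frac{dr}{r^3},\qquad
g_r:=\int_0^{\|f_0\|_\infty}\one_{B_\tau(r)}\,d\tau .
\end{equation}
Fix $r>0$. By construction,
\[
0\leq g_r\leq f_0,\qquad
\iint g_r\,dv\,dx=\int m_{A_\tau}(r)\,d\tau=m_f(r).
\]
Let $\sigma:=r_0(m_f(r))$, so that $h_r:=f_0\one_{\{|x|<\sigma\}}$ has the
same mass as $g_r$. We have $g_r\leq h_r$ for $|x|<\sigma$ and $g_r\geq h_r$
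elsewhere. Since $\ell$ is increasing,
$(\ell(|x|)-\ell(\sigma))(g_r-h_r)\geq0$, and hence
\begin{equation}\label{bath}
\iint\ell\,g_r\,dv\,dx\geq\iint\ell\,h_r\,dv\,dx
=\int_0^\sigma s\,m_0(s)\,m_0'(s)\,ds=G(m_f(r)).
\end{equation}
This proves the estimate. If $f=f_0$, then $A_\tau=B_\tau$ and $g_r=h_r$, so
(\ref{sum}) and (\ref{bath}) are equalities.
\prfe

\subsection{Adding the potential energy}\label{potsec}

Let $f\in\Rf$ have finite kinetic energy. By spherical symmetry,
$U_f'=m_f/r^2$, and therefore
\begin{equation}\label{pot}
\epot(f)=-\frac12\int_0^\infty m_f^2\,\frac{dr}{r^2},\qquad
\|\nabla U_f-\nabla U_0\|_2^2=4\pi\int_0^\infty(m_f-m_0)^2\,\frac{dr}{r^2}.
\end{equation}
These integrals are finite, because $f\in L^\infty$ and $\ekin(f)<\infty$
imply as usual that $\rho_f\in L^{5/3}$, so that
$m_f(r)\leq\min\{M,Cr^{6/5}\}$. Lemma~\ref{kinetic}, applied to both $f$ and
$f_0$, now yields
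\begin{equation}\label{shell}
\Ham(f)-\Ham(f_0)\geq\int_0^\infty I(r)\,\frac{dr}{r^2},\qquad
I(r):=\int_{m_0(r)}^{m_f(r)}\mu\left(\frac{r_0(\mu)}{r}-1\right)d\mu .
\end{equation}
Fix $r>0$. If $\mu>m_0(r)$, then $r_0(\mu)>r$, and by (\ref{mean}),
\[
\frac{r_0(\mu)}{r}\geq\left(\frac{\mu}{m_0(r)}\right)^{1/3}.
\]
If $\mu<m_0(r)$, this inequality is reversed, and so is the orientation of
the integral $I(r)$. With $q:=m_f(r)/m_0(r)$ we find in either case that
\[
\frac{I(r)}{m_0(r)^2}\geq\int_1^q u\,(u^{1/3}-1)\,du
=\frac{(q-1)^2}{14}+\frac q7\left(3q^{4/3}+1-4q\right)
\geq\frac{(q-1)^2}{14},
\]
where the last step is the inequality between the arithmetic and the
geometric mean. Thus $I\geq\frac1{14}(m_f-m_0)^2$, and Theorem~\ref{lower}
follows from (\ref{shell}) and (\ref{pot}).
\prfe

\noindent{\bf Remark:}
The form of the King model entered only through (\ref{mean}) and the fact
that the sets $\{f_0>\tau\}$ are sublevel sets of $E$. Hence
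Theorem~\ref{lower} holds, with the same proof and constant, for every
spherically symmetric, compactly supported steady state $f_0=\phi(E)$ with
$\phi$ continuous and non-increasing.

\section{Appendix: Smooth initial data}

We first explain why Theorem~\ref{main} is not formulated for $C^1$ data:
strictly speaking, $\Rf$ and hence $\Sf$ contain no element of $C^1_c(\R^6)$.
Suppose that $f$ were one. Since
$\vol\{E<\eta\}=\frac{4\pi}3\int(2(\eta-U_0))_+^{3/2}dx$ is Lipschitz
continuous for $\eta\leq E_0$, we would have $\vol\{0<f\leq\tau\}\leq C\tau$.
On the other hand, integration along the parallel lines through a closed cube
on which $f$ is positive shows that
$\iint_{\{0<f\leq\tau\}}|\nabla f|\geq c\tau$ for small $\tau$, with $c>0$.
Thus $\sup_{\{0<f\leq\tau\}}|\nabla f|\geq c/C$, and letting $\tau\to0$ we
find a point where $f=0$ and $\nabla f\neq0$, which contradicts $f\geq0$.
This concerns only the formulation of \cite[Thm.~2.1]{GR}; the energy
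estimate on which it rests does not assume smoothness.

To cover classical solutions one should therefore admit data which are not
equi-measurable with $f_0$, as is done in \cite{GL,LMR1,LMR2}. Our argument
needs only a small change for this. The quantity
\[
\kappa(f):=\int_0^\infty\bigl(\vol\{f>\tau\}-\vol\{f_0>\tau\}\bigr)_+\,d\tau
\leq\|f-f_0\|_1
\]
is conserved along solutions. The following is a global counterpart, in
spherical symmetry, of a local estimate in \cite{LMR2}.

\begin{proposition}
If $f\geq0$ is measurable, bounded, compactly supported, and spherically
symmetric, then
\[
\Ham(f)-\Ham(f_0)+\frac87\,\kappa(f)\,\|U_f\|_\infty
\geq\frac1{56\pi}\,\|\nabla U_f-\nabla U_0\|_2^2 .
\]
\end{proposition}

\prf
In the proof of Lemma~\ref{kinetic} we replace $A_\tau$ by its subset
$\{(x,v)\in A_\tau\mid m_{A_\tau}(|x|)<\vol B_\tau\}$, which has the mass
function $\min\{m_{A_\tau},\vol B_\tau\}$. We obtain the estimate of that
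lemma with $m_f$ replaced by
\[
m(r):=\int_0^\infty\min\{m_{A_\tau}(r),\vol B_\tau\}\,d\tau\leq M,
\]
and $0\leq m_f-m\leq\kappa(f)$. The computation in Subsection~\ref{potsec}
then gives
\[
\Ham(f)-\Ham(f_0)\geq\int_0^\infty
\left(\frac{(m-m_0)^2}{14}-\frac{m_f^2-m^2}{2}\right)\frac{dr}{r^2}.
\]
Both $m_f^2-m^2$ and $(m_f-m_0)^2-(m-m_0)^2$ are at most $2\kappa(f)\,m_f$.
Since $\int_0^\infty m_f\,r^{-2}dr=\|U_f\|_\infty$, the assertion follows
from (\ref{pot}).
\prfe

By (\ref{expansion}),
$d(f,f_0)-\frac1{4\pi}\|\nabla U_f-\nabla U_0\|_2^2$ is conserved. Hence every
spherically symmetric solution, and in particular every classical one,
satisfies
\begin{align*}
d(f(t),f_0)\leq{}& d(f(0),f_0)+14\bigl(\Ham(f(0))-\Ham(f_0)\bigr)\\
&+16\,\|f(0)-f_0\|_1\,\|U_{f(t)}\|_\infty .
\end{align*}
The norm of $\rho_{f(t)}$ in $L^1\cap L^{5/3}$ is bounded in terms of
$\|f(0)\|_1$, $\|f(0)\|_\infty$, and $\Ham(f(0))$, uniformly in $t$,
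cf.\ \cite{Re}. By H\"older's inequality the same is true for
$\|U_{f(t)}\|_\infty$, so the King model is stable against these
perturbations as well.

\end{document}
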